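\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\Iess}{\mathcal{I}^{\ess}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Primitive ideals via averaged states]{Primitive ideals of $C^*$-algebras of commuting local homeomorphisms via averaged states}
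\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brix, Carlsen and Sims that describes the topology
of the primitive-ideal space of the $C^*$-algebra of finitely many commuting local
homeomorphisms in terms of harmonious families of bisections. The proof uses vector states
of the orbit representations, averaged over closed subgroups of the torus. It needs no
theory of induced representations, and it assumes neither the Sims--Williams catalogue of
primitive ideals nor the Effros--Hahn theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}
An action $T$ of $\N^k$ by local homeomorphisms of a second-countable locally compact
Hausdorff space $X$ has a Deaconu--Renault groupoid $G_T$. The algebras $C^*(G_T)$ include
crossed products by $\Z^k$ and the $C^*$-algebras of row-finite higher-rank graphs without
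sources. Their primitive-ideal spaces were first understood in special cases: crossed
products \cite[Theorem~8.39]{Wil}, Cuntz--Krieger and graph algebras \cite{aHR,HS}, and a
single local homeomorphism \cite{Kat}. For general $T$, Sims and Williams \cite{SW} showed
that the representations on orbits give a surjection
\[
 \pi\colon X\times\T^k\to\Prim C^*(G_T),
\]
and they computed its fibres. This does not settle the topology, since $\pi$ need not be a
quotient map.

Brix, Carlsen and Sims \cite{BCS} found a base for the topology whenever $T$ admits what
they call harmonious families of bisections, as it does for all row-finite $2$-graphs
without sources. Their proof starts from the Sims--Williams theorem. It uses a coaction to
build representations indexed by the subgroups of $\Z^k$, and compares their kernels by
applying a uniqueness theorem to a quotient groupoid.

Christensen and Neshveyev \cite{CN2} then described the primitive-ideal space for every
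amenable second-countable \'etale groupoid with abelian isotropy, and deduced the theorem
of \cite{BCS}; see \cite{CN3,CN4} for further extensions. Their results are much more
general than the one proved here. Their route to it passes through a topology on the
characters of the isotropy groups, theorems of Fell and Greenleaf on weak containment, and
the Effros--Hahn theorem for groupoids \cite{IW}. The outcome must then be translated into
the language of essential isotropy and harmonious families.

\subsection*{Our results}
We give a direct proof of the main theorem of \cite{BCS}. The terms in its statement are
defined in Notation~\ref{ntn:family} and Definition~\ref{def:harmonious}.

\begin{theorem*}[{\cite[Corollary~7.6]{BCS}}]
Let $T$ be an action of $\N^k$ by local homeomorphisms of a second-countable locally
compact Hausdorff space $X$. Suppose that a harmonious family of bisections $\Bb(x)$ is
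given at each $x\in X$. Then the sets
\[
 \pi\big((U\times V)\cdot(\Bb(x)^{\ess})^\perp\big),
\]
where $x\in X$, the set $U\subseteq B(x)_0$ is an open neighbourhood of $x$, and
$V\subseteq\T^k$ is open, form a base for the hull-kernel topology on $\Prim C^*(G_T)$.
\end{theorem*}

Three observations make the proof short. First, essential isotropy enters the
representation theory through a single fact: the state
\[
 \sigma_{x,z}(f)=\sum_{(x,n,x)\text{ essential}} z^n f(x,n,x)
\]
vanishes on the ideal $\pi(x,z)$. This holds because a finite union of nowhere dense sets
is nowhere dense (Lemma~\ref{lem:key}).

Second, both halves of the theorem now follow from the fact that a nonzero nonnegative
continuous function on a compact group has positive integral. Applied to a limit of the
states $\sigma_{y,w}$, it shows that the sets above form small enough neighbourhoods
(Theorem~\ref{thm:small}). Applied to the value of $\sigma_{y,w}$ on an explicit element,
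it shows that they are open (Proposition~\ref{prp:support}). No representations other than
those on orbits are needed.

Third, $\pi$ is surjective because the torus is compact: primitive ideals with the same
largest gauge-invariant subideal are gauge translates of each other
(Section~\ref{sec:onto}). The fibres of $\pi$ never have to be computed. Beyond textbook
material, the only result we quote is that $G_T$ is amenable.

Several ingredients come from earlier work. The Fourier series in
Proposition~\ref{prp:support}, and the cancellation along cosets that it exploits, are from
\cite[Proposition~7.2]{BCS}; we choose the cutoff function nonnegative, which removes the
perturbation step used there. Passing to a limiting subgroup, as in
Theorem~\ref{thm:small}, is an idea of \cite[Theorem~4.2]{BCS} and
\cite[Lemma~2.3]{CN2}. Lemma~\ref{lem:key} replaces \cite[Lemma~3.3]{BCS}, and its proof
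is in the tradition of the generic-point arguments in \cite{AS,BNRSW,CN1}. The two lemmas
of Section~\ref{sec:onto} are standard in nature, and we claim no novelty for them. What is
new is the way these pieces are combined.

\subsection*{Outline}
Section~\ref{sec:background} fixes notation, and Section~\ref{sec:states} introduces the
averaged states. Section~\ref{sec:small} proves a strong form of continuity of $\pi$, and
Section~\ref{sec:onto} proves surjectivity; both apply to every action $T$. Harmonious
families appear only in Section~\ref{sec:prim}, where we finish the proof.

\section{Background material}\label{sec:background}

Throughout, $X$ is a second-countable locally compact Hausdorff space and $T$ is an action
of $\N^k$ on $X$ by local homeomorphisms. Ideals are closed and two-sided.

\subsection{Deaconu--Renault groupoids}
We write $G=G_T$ for the set
\[
 \{(x,p-q,y): x,y\in X,\ p,q\in\N^k,\ T^px=T^qy\},
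\]
with product $(x,m,y)(y,n,y')=(x,m+n,y')$. The sets
$\{(x,p-q,y):x\in U,\ y\in U',\ T^px=T^qy\}$, for $U,U'\subseteq X$ open, are a base for a
topology that makes $G$ a second-countable locally compact Hausdorff \'etale groupoid. We
identify $X$ with the clopen set of units $(x,0,x)$. The range, source and degree of
$g=(x,n,y)$ are $r(g)=x$, $s(g)=y$ and $c(g)=n$; all three maps are continuous. A subset
of $G$ is \emph{homogeneous} if $c$ is constant on it. The orbit of $x$ is
$[x]=r(s^{-1}(x))$. For a function $f$ on $G$, we put $f(x,n,y)=0$ when $(x,n,y)\notin G$.

\subsection{Essential isotropy}
Following \cite{BCS}, the \emph{essential isotropy} $\Iess$ consists of those
$(x,n,x)\in G$ that are interior to the isotropy of the reduction $G|_{\overline{[x]}}$.
Let $\J$ be the smallest closed subgroupoid of $G$ containing $\Iess$, and put
\[
 H(x)=\{n:(x,n,x)\in\Iess\},\qquad L(x)=\{n:(x,n,x)\in\J\}.
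\]
The source map of $G|_{\overline{[x]}}$ is a local homeomorphism. So it has continuous
local sections through every point, and such sections have open image. Thus
\begin{equation}\label{eq:ess}
 n\in H(x)\iff
 \begin{array}{l}
 y\mapsto(y,n,y)\text{ is a continuous map into $G$}\\
 \text{on some neighbourhood of $x$ in $\overline{[x]}$.}
 \end{array}
\end{equation}
Multiplying and inverting such maps shows that $H(x)$ is a subgroup of $\Z^k$. Conjugating
them by open bisections shows that $H(y)=H(x)$ for $y\in[x]$.

\subsection{The $C^*$-algebra and its ideals}
Let $A=C^*(G)$. The open subsets of $\Prim A$ are the sets $\{P:I\not\subseteq P\}$, where
$I$ is an ideal. In particular, $\{P:a\notin P\}$ is open for each $a\in A$. Primitive
ideals are prime.

We recall some standard facts from \cite[Chapters~9 and~10]{Sims}. The dense subalgebra
$C_c(G)$ is spanned by functions supported in homogeneous open bisections, and such a
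function has norm $\|f\|_\infty$ in $A$. Restriction of functions extends to a conditional
expectation $E\colon A\to C_0(X)$. Every ideal meets $C_0(X)$ in $C_0(X\setminus Y)$ for
some closed invariant set $Y$. The quotient of $A$ by the ideal generated by
$C_0(X\setminus Y)$ is $C^*(G|_Y)$, via restriction \cite[Proposition~10.3.2]{Sims}. The
groupoid $G|_Y$ is again a Deaconu--Renault groupoid, so it is amenable
\cite[Lemma~3.5]{SW}, and the expectation of $C^*(G|_Y)$ onto $C_0(Y)$ is faithful. Hence
\begin{equation}\label{eq:amenable}
 E(a^*a)|_Y=0\implies a\text{ lies in the ideal generated by }C_0(X\setminus Y).
\end{equation}

The \emph{gauge action} $\gamma$ is the strongly continuous action of $\T^k$ on $A$ with
$\gamma_z(f)(g)=z^{c(g)}f(g)$ for $f\in C_c(G)$. For $(x,z)\in X\times\T^k$, the
\emph{orbit representation} $\pi_{x,z}$ of $A$ on $\ell^2([x])$ is given by
\begin{equation}\label{eq:rep}
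 \langle\pi_{x,z}(f)e_y,e_{y'}\rangle=\sum_{n\in\Z^k}z^nf(y',n,y),\qquad f\in C_c(G).
\end{equation}
It is irreducible: an operator commuting with $\pi_{x,z}(C_0(X))$ is diagonal, and
commuting with functions supported in bisections forces its diagonal entries to agree. We
put
\[
 \pi(x,z)=\ker\pi_{x,z}\in\Prim A.
\]
Note that $\pi_{x,z}=\pi_{x,1}\circ\gamma_z$, and that $\pi_{y,z}=\pi_{x,z}$ for
$y\in[x]$.

\subsection{Harmonic analysis}
For $H\subseteq\Z^k$, let $H^\perp=\{u\in\T^k:u^n=1\text{ for all }n\in H\}$, a compact
group, with its Haar probability measure. If $H$ is a subgroup, then
$\int_{H^\perp}u^n\,du$ equals $1$ for $n\in H$ and $0$ otherwise. So if
$\psi(w)=\sum_n\psi_nw^n$ with $\sum_n|\psi_n|<\infty$, then
\begin{equation}\label{eq:coset}
 \sum_{n\in m+H}\psi_nw^n=\int_{H^\perp}\psi(wu)\,u^{-m}\,du
 \qquad(m\in\Z^k,\ w\in\T^k).
\end{equation}
Every $\psi\in C^\infty(\T^k)$ has such an expansion.

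\section{A family of states}\label{sec:states}

Let $\omega_{x,z}(a)=\langle\pi_{x,z}(a)e_x,e_x\rangle$. This depends continuously on $z$,
since $\omega_{x,z}=\omega_{x,1}\circ\gamma_z$. For a subgroup $H\le\Z^k$, define a state
of $A$ by
\[
 \omega^H_{x,z}(a)=\int_{H^\perp}\omega_{x,zu}(a)\,du.
\]
By \eqref{eq:rep} and \eqref{eq:coset},
\begin{equation}\label{eq:state}
 \omega^H_{x,z}(f)=\sum_{n\in H}z^nf(x,n,x),\qquad f\in C_c(G).
\end{equation}
We write $\sigma_{x,z}=\omega^{H(x)}_{x,z}$.

\begin{lemma}\label{lem:key}
For all $(x,z)\in X\times\T^k$ and $a\in A$, we have
$|\sigma_{x,z}(a)|\le\|\pi_{x,z}(a)\|$. In particular, $\sigma_{x,z}$ vanishes on
$\pi(x,z)$.
\end{lemma}

\begin{proof}
By density, it suffices to consider $f\in C_c(G)$. Let $Y=\overline{[x]}$, let $F$ be the
finite set $c(\supp f)$, and put
\[
 D_n=\{y\in Y:(y,n,y)\in\supp f\}.
\]
The source map carries the compact set $\{(y,n,y)\in\supp f:y\in Y\}$ bijectively onto
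$D_n$. So $D_n$ is compact, and $y\mapsto(y,n,y)$ is continuous on it. If $D_n$ has
nonempty interior in $Y$, then this interior contains some $y\in[x]$, and \eqref{eq:ess}
gives $n\in H(y)=H(x)$.

Hence $D=\bigcup_{n\in F\setminus H(x)}D_n$ is closed and nowhere dense in $Y$, and we can
choose $y_i\in[x]\setminus D$ with $y_i\to x$. Using \eqref{eq:ess} for each
$n\in F\cap H(x)$, we obtain
\[
 \langle\pi_{x,z}(f)e_{y_i},e_{y_i}\rangle
 =\sum_{n\in F\cap H(x)}z^nf(y_i,n,y_i)\longrightarrow\sigma_{x,z}(f).
\]
Each term of this sequence has modulus at most $\|\pi_{x,z}(f)\|$.
\end{proof}

\section{The map \texorpdfstring{$\pi$}{pi} is continuous}\label{sec:small}

\begin{notation}\label{ntn:family}
A \emph{family of bisections at $x\in X$} is a collection $\Bb=(B_n)_{n\in L(x)}$ of open
bisections with $(x,n,x)\in B_n\subseteq c^{-1}(n)$. We put $B_n=\varnothing$ for
$n\notin L(x)$. For $y\in X$, let
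\[
 H_\Bb(y)=\{n\in\Z^k:(y,n,y)\in B_n\cap\Iess\}\subseteq H(y).
\]
For $U\subseteq B_0\cap X$ and $V\subseteq\T^k$, let
\[
 N_\Bb(U,V)=(U\times V)\cdot(\Bb^{\ess})^\perp
 :=\{(y,vu):y\in U,\ v\in V,\ u\in H_\Bb(y)^\perp\}.
\]
This is the $\Bb$-saturation of $U\times V$ defined in \cite{BCS}. The bisections there
are indexed by the elements $(x,n,x)$ of $\J$, so our $B_0$ is their $B_x$.
\end{notation}

\begin{theorem}\label{thm:small}
Let $\Bb$ be a family of bisections at $x$, let $z\in\T^k$, and let $O\subseteq\Prim A$ be
an open set containing $\pi(x,z)$. Then there are open neighbourhoods
$U\subseteq B_0\cap X$ of $x$ and $V$ of $z$ such that $\pi(N_\Bb(U,V))\subseteq O$.
\end{theorem}

\begin{proof}
Write $O=\{P:I\not\subseteq P\}$. Since $\pi_{x,z}(I)\ne0$ and $e_x$ is cyclic, there is
$b\in I$ with $\pi_{x,z}(b)e_x\ne0$. So $a=b^*b\in I$ is positive and $\omega_{x,z}(a)>0$.

Suppose that no such $U$ and $V$ exist. Then there are $y_i\to x$ in $B_0\cap X$,
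$v_i\to z$ in $\T^k$, and $w_i\in v_iH_\Bb(y_i)^\perp$ with $I\subseteq\pi(y_i,w_i)$.
Lemma~\ref{lem:key} gives
\begin{equation}\label{eq:zero}
 \sigma_{y_i,w_i}(a)=0\quad\text{for all }i.
\end{equation}
By a diagonal argument, we may assume that each $n\in\Z^k$ belongs to $H_\Bb(y_i)$ either
for all large $i$ or for only finitely many $i$. Let $H$ be the set of $n$ of the first
kind. We claim that:
\begin{enumerate}[label=(\alph*)]
\item if $n\in H$, then $(y_i,n,y_i)\in\Iess$ for large $i$, and we have
 $(y_i,n,y_i)\to(x,n,x)$ and $w_i^n\to z^n$;
\item if $n\notin H$ and $C\subseteq G$ is compact, then $(y_i,n,y_i)\in C\cap\Iess$ for
 only finitely many $i$.
\end{enumerate}
For (a), note that $s$ is a homeomorphism on $B_n$, and that $w_i^n=v_i^n$ for large $i$.
If (b) fails, then a subsequence of the $(y_i,n,y_i)$ lies in $\Iess$ and converges. Its
limit is $(x,n,x)$ and belongs to $\J$. So $n\in L(x)$, and $B_n$ is a neighbourhood of the
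limit. Thus $n\in H_\Bb(y_i)$ for infinitely many $i$, contradicting $n\notin H$.

The set $H$ is a subgroup. Indeed, $0\in H$; and if $m,n\in H$, then by (a) the elements
$(y_i,m-n,y_i)$ eventually lie in $\Iess$ and converge, so $m-n\in H$ by (b).

For $f\in C_c(G)$ only finitely many degrees contribute to \eqref{eq:state}, so (a) and
(b) give
\[
 \sigma_{y_i,w_i}(f)=\sum_{n\in H(y_i)}w_i^nf(y_i,n,y_i)
 \longrightarrow\sum_{n\in H}z^nf(x,n,x)=\omega^H_{x,z}(f).
\]
These functionals are states, so the convergence holds on all of $A$. Now \eqref{eq:zero}
gives
\[
 \int_{H^\perp}\omega_{x,zu}(a)\,du=0.
\]
But the integrand is continuous, nonnegative, and strictly positive at $u=1$. This is a
contradiction.
\end{proof}

\begin{corollary}
The map $\pi\colon X\times\T^k\to\Prim A$ is continuous.
\end{corollary}

\begin{proof}
Every point has a family of bisections, and $U\times V\subseteq N_\Bb(U,V)$.
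\end{proof}

\section{The map \texorpdfstring{$\pi$}{pi} is surjective}\label{sec:onto}

The following is part of \cite[Theorem~3.2]{SW}. It is an input to \cite{BCS}, and a
reader willing to quote it may skip this section.

\begin{theorem}\label{thm:onto}
Every primitive ideal of $A$ has the form $\pi(x,z)$.
\end{theorem}

For an ideal $I$, put $I^\gamma=\bigcap_{z\in\T^k}\gamma_z(I)$. Our first lemma is a form
of the gauge-invariant uniqueness theorem.

\begin{lemma}\label{lem:core}
Let $I$ be an ideal of $A$, and write $I\cap C_0(X)=C_0(X\setminus Y)$. Then
$I^\gamma=\{a\in A:E(a^*a)|_Y=0\}$.
\end{lemma}

\begin{proof}
Since $\gamma$ fixes $C_0(X)$, the inclusion $\supseteq$ follows from
\eqref{eq:amenable}. For the other inclusion, fix $y\in Y$. Extending evaluation at $y$
from $C_0(Y)\subseteq A/I$ gives a state $\tau$ of $A$ that vanishes on $I$ and satisfies
$\tau(\phi)=\phi(y)$ for $\phi\in C_0(X)$. It suffices to show that
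\[
 \int_{\T^k}\tau(\gamma_z(b))\,dz=E(b)(y)\quad\text{for all }b\in A,
\]
since the left side vanishes when $b=a^*a$ with $a\in I^\gamma$. The identity is clear for
$b\in C_c(X)$, and for $b\in C_c(c^{-1}(n))$ with $n\ne0$. It remains to show that
$\tau(b)=0$ for $b\in C_c(c^{-1}(0)\setminus X)$. No element of the compact set $\supp b$
has both range and source $y$. So $\phi b\phi=0$ for some $\phi\in C_c(X)$ with
$\phi(y)=1$. As $C_0(X)$ lies in the multiplicative domain of $\tau$, we get
$\tau(b)=\tau(\phi b\phi)=0$.
\end{proof}

\begin{lemma}\label{lem:compact}
If $P,Q\in\Prim A$ and $P^\gamma=Q^\gamma$, then $P=\gamma_w(Q)$ for some $w\in\T^k$.
\end{lemma}

\begin{proof}
We first show that $\gamma_z(P)\subseteq Q$ for some $z$. Suppose not. For each $z$, choose
a positive $a_z\in\gamma_z(P)$ with $\|a_z+Q\|=2$. Then $b_z=(a_z-1)_+$ is not in $Q$. For
$v$ near $z$, the element $a_z$ is at distance less than $1$ from
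$\gamma_{v\bar z}(a_z)\in\gamma_v(P)$, so $b_z\in\gamma_v(P)$. By compactness, there are
$z_1,\dots,z_l$ such that every $\gamma_v(P)$ contains some $b_{z_j}$. The ideals generated
by the individual $b_{z_j}$ are not contained in $Q$, but their intersection is contained
in $P^\gamma=Q^\gamma\subseteq Q$. This is impossible because $Q$ is prime.

By symmetry, $\gamma_w(Q)\subseteq P$ for some $w$. Hence
$\gamma_{wz}(P)\subseteq\gamma_w(Q)\subseteq P$. The set $\{u:\gamma_u(P)\subseteq P\}$ is
a closed subsemigroup of a compact group, so it is a subgroup. Therefore
$\gamma_{wz}(P)=P$, and $P=\gamma_w(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
Let $P$ be primitive, and write $P\cap C_0(X)=C_0(X\setminus Y)$. By
\eqref{eq:amenable}, $P$ contains every $f\in C_c(G)$ that vanishes on $G|_Y$. In
particular, $Y\neq\varnothing$.

The usual Baire argument shows that $Y$ is an orbit closure. Let $W_1,W_2\subseteq X$ be
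open sets that meet $Y$, and choose $\phi_j\in C_c(W_j)\setminus P$. Since $P$ is prime,
$\phi_1f\phi_2\notin P$ for some $f\in C_c(G)$. So some element of $G|_Y$ has range in
$W_1$ and source in $W_2$. Thus, for each open $W$ that meets $Y$, the relatively open set
$\{y\in Y:[y]\cap W\ne\varnothing\}$ is dense in $Y$. Intersecting these sets as $W$ runs
through the members of a countable base that meet $Y$, we find $x$ with
$\overline{[x]}=Y$.

Now $Q=\pi(x,1)$ also meets $C_0(X)$ in $C_0(X\setminus Y)$. So $P^\gamma=Q^\gamma$ by
Lemma~\ref{lem:core}, and Lemma~\ref{lem:compact} gives $P=\gamma_w(Q)=\pi(x,\bar w)$ for
some $w$.
\end{proof}

\section{The primitive-ideal space}\label{sec:prim}

\begin{definition}[{\cite[Definition~6.1]{BCS}}]\label{def:harmonious}
A family of bisections $\Bb$ at $x$ is \emph{harmonious} if, for all $m,n\in L(x)$,
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $B_0\subseteq X$;
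\item\label{H2} $(B_n\cap\Iess)^{-1}=B_{-n}\cap\Iess$;
\item\label{H3} $B_m(B_n\cap\Iess)\subseteq B_{m+n}$; and
\item\label{H4} $s(B_n)=K_n\cap B_0$ for some compact $K_n\subseteq X$.
\end{enumerate}
\end{definition}

For such a family and $y\in B_0$, the set $H_\Bb(y)$ contains $0$, and by \ref{H2} and
\ref{H3} it is a subgroup of $H(y)$.

\begin{theorem}\label{thm:open}
Let $\Bb$ be a harmonious family of bisections at $x$. Then $\pi(N_\Bb(U,V))$ is open in
$\Prim A$ for all open sets $U\subseteq B_0$ and $V\subseteq\T^k$.
\end{theorem}

We prove this by exhibiting enough of these sets in the form $\{P:a\notin P\}$.

\begin{proposition}\label{prp:support}
Let $\Bb$ be a harmonious family of bisections at $x$. Let $\phi\in C_c(B_0)$ and
$\psi\in C^\infty(\T^k)$ be nonnegative, and write $\psi(w)=\sum_n\psi_nw^n$. For
$n\in L(x)$, let $f_n$ be equal to $\phi\circ s$ on $B_n$ and to $0$ elsewhere. Then
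$a=\sum_{n\in L(x)}\psi_nf_n$ converges in $A$, and
\[
 \{P\in\Prim A:a\notin P\}=\pi\big(N_\Bb(\{\phi>0\},\{\psi>0\})\big).
\]
\end{proposition}

\begin{proof}
By \ref{H4}, the source map carries $\{g\in B_n:s(g)\in\supp\phi\}$ homeomorphically onto
the compact set $K_n\cap\supp\phi$. So $f_n\in C_c(B_n)$ and
$\|f_n\|\le\|\phi\|_\infty$, and the series converges absolutely. Write
$N=N_\Bb(\{\phi>0\},\{\psi>0\})$. Thus $(y,w)\in N$ precisely when $\phi(y)>0$ and $\psi$
is not identically zero on $wH_\Bb(y)^\perp$.

If $(y,w)\in N$, then \eqref{eq:state} and \eqref{eq:coset} give
\[
 \sigma_{y,w}(a)=\phi(y)\sum_{n\in H_\Bb(y)}\psi_nw^n
 =\phi(y)\int_{H_\Bb(y)^\perp}\psi(wu)\,du>0.
\]
So $a\notin\pi(y,w)$ by Lemma~\ref{lem:key}.

Conversely, suppose that $P\notin\pi(N)$. By Theorem~\ref{thm:onto}, we can write
$P=\pi(y_0,w)$. Fix $y,y'\in[y_0]$, and let $M=\{n:(y',n,y)\in B_n\}$. By \eqref{eq:rep},
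\begin{equation}\label{eq:entry}
 \langle\pi_{y_0,w}(a)e_y,e_{y'}\rangle=\phi(y)\sum_{n\in M}\psi_nw^n.
\end{equation}
We show that this is zero, and may assume that $\phi(y)>0$. Since $\pi(y,w)=P$, we have
$(y,w)\notin N$, so $\psi$ vanishes on $wH_\Bb(y)^\perp$. By \eqref{eq:coset}, the sum of
$\psi_nw^n$ over each coset of $H_\Bb(y)$ is therefore zero. By \ref{H3}, we have
$M+H_\Bb(y)\subseteq M$, so $M$ is a union of such cosets. Hence \eqref{eq:entry} vanishes
for all $y$ and $y'$, and $a\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Given $y\in U$ and $v\in V$, choose nonnegative $\phi\in C_c(U)$ and
$\psi\in C_c^\infty(V)$ with $\phi(y)>0$ and $\psi(v)>0$. As $y$ and $v$ vary, the sets
$N_\Bb(\{\phi>0\},\{\psi>0\})$ have union $N_\Bb(U,V)$. Each has open image under $\pi$ by
Proposition~\ref{prp:support}.
\end{proof}

We can now deduce the theorem stated in the introduction, together with a local version
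that requires a harmonious family at one point only.

\begin{corollary}
Let $\Bb$ be a harmonious family of bisections at $x$, and let $z\in\T^k$. Then the sets
$\pi\big((U\times V)\cdot(\Bb^{\ess})^\perp\big)$, where $U\subseteq B_0$ and
$V\subseteq\T^k$ are open neighbourhoods of $x$ and $z$, form a base of open
neighbourhoods of $\pi(x,z)$. If a harmonious family $\Bb(x)$ is given at every $x\in X$,
then the sets obtained in this way, as $x$ and $z$ vary, form a base for the topology of
$\Prim C^*(G_T)$.
\end{corollary}

\begin{proof}
The sets contain $\pi(x,z)$ and are open by Theorem~\ref{thm:open}. Every open
neighbourhood of $\pi(x,z)$ contains one of them by Theorem~\ref{thm:small}. The last
statement follows because every primitive ideal is some $\pi(x,z)$, by
Theorem~\ref{thm:onto}.
\end{proof}

\end{document}
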